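\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\usepackage{fullpage}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\eps{\varepsilon}
\def\htop{h_{\mathrm{top}}}
\def\bZ{\mathbb{Z}}

\title[Monotonicity of entropy for the stadium]{Monotonicity of topological entropy for long Bunimovich stadia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the 1990s, Hansen and Cvitanovi\'c described the symbolic dynamics of the stadium
billiard. They predicted that orbits are only gained as the table is lengthened, and that
the topological entropy tends to $\log 3.38298\ldots$.
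We prove that no itinerary is lost once the length $L$ of the flat sides is at least $30$
times the radius, and that in this range the entropy is continuous and strictly increasing.
We confirm the limit, which is $2\log\tau$ with $\tau$ the tribonacci constant, and show that
the distance to it is of exact order $L^{1/4}\tau^{-2\sqrt{\pi L}}$.

For short tables the prediction about orbits is false: we exhibit a periodic orbit which is
destroyed by lengthening the table.
\end{abstract}

\maketitle

\section{Introduction}

The stadium was introduced by Bunimovich~\cite{Bu}, who showed that a convex billiard can be
hyperbolic and ergodic. Its boundary consists of two semicircles of radius $1$ joined by two
parallel segments of length $L$. Since $L$ is the only parameter, the stadia form one of the
simplest families of chaotic Hamiltonian systems. A basic question about such a family is how
the set of orbits, and the topological entropy $h(L)$ of the billiard map, depend on the
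parameter.

For the quadratic family on the interval, the entropy is continuous and monotone~\cite{MT}.
Much less is known in dimension two. Ishii and Sands~\cite{IS} proved monotonicity for Lozi
maps close to tent maps, while Yildiz~\cite{Y} showed that the entropy of Lozi maps can jump.

For the stadium, a detailed picture was proposed in the physics literature.
Biham and Kvale~\cite{BK} introduced a symbolic coding. Hansen~\cite{H} described the
forbidden itineraries by a pruning front, and asserted that this front moves monotonically
with the length. Hansen and Cvitanovi\'c~\cite{HC} proposed a subshift of finite type, of
entropy $\log 3.38298\ldots$, as the dynamics of the infinitely long stadium.
These works rest on geometric and numerical arguments and do not give proofs.

The rigorous results are weaker. B\"acker and Chernov~\cite{BC} constructed a generating
partition, which gives $h(L)\le\log 6$. Misiurewicz and Zhang~\cite{MZ} proved a lower bound
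for long tables, and \v{C}in\v{c} and Troubetzkoy~\cite{CT} improved the upper bound. Together
these give
\begin{equation}\label{eq:known}
    \log(1+\sqrt2)\le\liminf_{L\to\infty}h(L)\le\sup_L h(L)\le\log 3.49066 .
\end{equation}
The recent preprint of Parmenter~\cite{P} proves existence and uniqueness of the measure of
maximal entropy for each fixed table. We know of no proof of monotonicity or continuity of $h$
on any interval, or of the existence of its limit.

Here we prove all three for long tables. For $L\ge30$, every itinerary persists when $L$
increases, and $h$ is continuous and strictly increasing. Its limit is the value predicted
in~\cite{HC}, and we determine the rate of convergence up to a constant factor.
We also show that monotone pruning fails for short tables, so some restriction on $L$ is
needed for the persistence of itineraries. Whether $h$ itself is monotone on $(0,30)$
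remains open.

The proof has two parts. The first is a maximum principle for the derivative of an orbit with
respect to $L$. The strategy of differentiating the admissibility conditions is that
of~\cite{IS}. The difficulty in the stadium is that these conditions degenerate along the
bouncing ball and whispering gallery orbits, so that no fixed $L$ is a small perturbation of
$L=\infty$. The second part is a count of itineraries. We show that a definite proportion of
them cross a fixed reference interval of angles, and that these can be concatenated. This way of
obtaining exact exponential growth is due, for dispersing billiards, to Baladi and
Demers~\cite{BD}, and the counting of concatenable itineraries through a reference set is
developed by Demers and Korepanov~\cite{DK}. For long stadia we obtain constants which do not
depend on $L$. This is what yields continuity and strict monotonicity.

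Section~\ref{sec:setting} gives the equations of motion and the main results.
In Section~\ref{sec:coding} we study the set of orbits with a given finite itinerary;
the main estimate is Proposition~\ref{prop:persist}.
Section~\ref{sec:symbolic} expresses the entropy through weighted counts of itineraries and
bounds these counts. The results on long tables are deduced in Section~\ref{sec:final}, and
the example for short tables is in the appendix.

\section{Setting and Statement of Results}
\label{sec:setting}

Let $Q_L$ be the set of points within distance $1$ of the segment $[-L/2,L/2]\times\{0\}$.
It is the union of a rectangle and two half discs, which we call \emph{caps}. The four points
where a flat side meets a semicircle are the \emph{junctions}. The billiard map $T$ acts on the
open annulus $\partial Q_L\times(-\pi/2,\pi/2)$, and we set
\[
    h(L)=\sup\bigl\{h_\mu(T):\mu\text{ is a $T$-invariant Borel probability measure}\bigr\}.
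\]
The map extends to a homeomorphism of the two-point compactification of the
annulus~\cite[Proposition~2.1]{P}, and $h(L)$ is the topological entropy of the extension.
The definition used in~\cite{CT} is compared with this one in Remark~\ref{rmk:CT}.

\subsection{Itineraries and equations of motion}

Vertical orbits between the flat sides have period two. Every other orbit alternates between
\emph{flights} across the rectangle and \emph{visits} to a cap. We number these so that the
$n$th flight is followed by the $n$th visit.

Unfold the table by repeated reflection in the flat sides. The caps become half discs centered
at $(\pm L/2,2m)$, $m\in\bZ$, and each flight becomes a segment. Let $\theta_n\in(-\pi/2,\pi/2)$
be the angle of the $n$th flight with the horizontal, positive if it goes up. Let $2j_n$ be the
height of the center of its final cap minus that of its initial cap. The flight then has $|j_n|$
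collisions with the flat sides.

We view the left caps in a mirror, so that each visit takes place in a right half disc. A visit
with one collision has the symbol $a=1$. A visit with $k\ge2$ collisions has the symbol
$a=\sigma k$, where $\sigma=1$ for counterclockwise motion and $\sigma=-1$ for clockwise motion.
These are essentially the signed compositions of~\cite{CT}.

Consider a counterclockwise visit with incoming and outgoing angles $\theta$ and $\theta'$.
Let $\delta\in(0,\pi/2]$ be the angle between the orbit and the circle. Each collision turns the
velocity by $2\delta$, so $\theta+2k\delta=\pi-\theta'$. The $i$th collision has polar angle
$\psi_i=\theta+(2i-1)\delta-\pi/2$. The collisions numbered $1,\dots,k$ are those made in the
cap precisely when $\psi_0\le-\pi/2\le\psi_1$ and $\psi_k\le\pi/2\le\psi_{k+1}$. This says that
$|\theta|,|\theta'|\le\delta$. The angular momentum about the center is $\cos\delta$.

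Accordingly, for a symbol $a=\sigma k$ and any two angles $\theta,\theta'$ we define
\begin{equation}\label{eq:visit}
    \delta=\frac{\pi-\sigma(\theta+\theta')}{2k},\qquad
    p=\sigma\cos\delta,\qquad
    w=\frac{\partial p}{\partial\theta}=\frac{\partial p}{\partial\theta'}=\frac{\sin\delta}{2k}.
\end{equation}
For $a=1$, both choices of $\sigma$ give $p=\sin\frac{\theta+\theta'}2$ and the same $w$. In this
case we take for $\sigma$ the sign of $\theta+\theta'$. Always $|p|\le1$ and $0<w\le 1/(2k)$.
The condition for a visit is
\begin{equation}\label{eq:adm}
    |\theta|\le\delta\quad\text{and}\quad|\theta'|\le\delta .
\end{equation}
We write $k_n,\delta_n,p_n,w_n$ for the quantities attached to $a_n$ and
$(\theta_n,\theta_{n+1})$. Relative to the center of the cap, the $n$th visit begins at height
$-p_n/\cos\theta_n$ and ends at height $p_n/\cos\theta_{n+1}$. The $n$th flight rises by
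$L\tan\theta_n$, and therefore
\begin{equation}\label{eq:flight}
    L\sin\theta_n-2j_n\cos\theta_n+p_{n-1}+p_n=0 .
\end{equation}

\begin{defn}
An \emph{itinerary} is a sequence $(j_n,a_n)_{n\in\bZ}$. A \emph{word} with $N$ visits is a
finite sequence $u=(a_0,j_1,a_1,\dots,j_{N-1},a_{N-1})$; its \emph{length} is
$|u|=\sum|a_n|+\sum|j_n|$.

A \emph{realization} at $L$ is a sequence of angles in $(-\pi/2,\pi/2)$ which satisfies
\eqref{eq:adm} at every visit and \eqref{eq:flight} at every flight. For a word, the angles are
$\theta_0,\dots,\theta_N$, and \eqref{eq:flight} is required for $0<n<N$. A realization is
\emph{regular} if all inequalities \eqref{eq:adm} are strict. A word or itinerary is
\emph{admissible} at $L$ if it has a realization, and \emph{regular} at $L$ if it has a regular one.
\end{defn}

Every nonvertical orbit gives a realization of an itinerary, if we count collisions at the
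junctions as collisions in the caps. Conversely, each realization describes an orbit, and the
regular ones describe the orbits which avoid the junctions. Realizations are preserved by
reversing the order of the sequence, and by changing the signs of all $\theta_n$, $j_n$ and
$\sigma_n$.

We record some consequences of \eqref{eq:adm}. Since $|2k\delta-\pi|\le|\theta|+|\theta'|$,
\begin{equation}\label{eq:facts}
    \delta\le\frac\pi2,\qquad (2k-2)\delta\le\pi,\qquad
    |p|\le\min\{\cos\theta,\cos\theta'\},\qquad 3|\theta|-|\theta'|\le\pi .
\end{equation}
The last inequality follows from $2|\theta|+|\theta+\theta'|\le\pi$ if $k=1$, and from
$4|\theta|\le2k\delta$ if $k\ge2$. By \eqref{eq:flight}, every realization satisfies
\begin{equation}\label{eq:slope}
    |L\tan\theta_n-2j_n|\le2 .
\end{equation}
In the other direction,
\begin{equation}\label{eq:safe}
    \text{if }\ |\theta|,|\theta'|<\frac{\pi}{2k+2},\ \text{ then \eqref{eq:adm} holds strictly.}
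\end{equation}

\subsection{Statement of main results}

\begin{thm}\label{thm:mono}
If $30\le L<L'$, then every itinerary which is admissible at $L$ is admissible at $L'$.
The function $h$ is continuous and strictly increasing on $[30,\infty)$.
\end{thm}

Let $\tau=1.83928\ldots$ be the real root of $\tau^3=\tau^2+\tau+1$, so that
$\tau^2=3.38297\ldots$.

\begin{thm}\label{thm:limit}
For every $L>0$ we have $h(L)<2\log\tau$. There is $C>0$ such that for all $L\ge30$,
\[
    C^{-1}L^{1/4}\tau^{-2\sqrt{\pi L}}\le 2\log\tau-h(L)\le C\,L^{1/4}\tau^{-2\sqrt{\pi L}} .
\]
\end{thm}

This closes the gap in \eqref{eq:known}. Since $h$ is invariant under Borel conjugacy, the
two theorems have the following consequence.

\begin{cor}
The entropy is a homeomorphism from $[30,\infty)$ onto $[h(30),2\log\tau)$. The billiard maps of
two stadia with different lengths in $[30,\infty)$ are not Borel conjugate.
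\end{cor}

We have not tried to optimize the constant $30$. It cannot be replaced by $0$ in the first
assertion of Theorem~\ref{thm:mono}.

\begin{thm}\label{thm:short}
There is a periodic itinerary which is regular for all sufficiently small $L$ and for all
sufficiently large $L$, but is not admissible at $L=1/2$.
\end{thm}

\section{Coding of the stadium}
\label{sec:coding}

Let $D_n=L\cos\theta_n+2j_n\sin\theta_n$. The linearization of the left side of
\eqref{eq:flight} is the operator
\[
    (H\xi)_n=(D_n+w_{n-1}+w_n)\xi_n+w_{n-1}\xi_{n-1}+w_n\xi_{n+1}.
\]
Our first lemma holds for all $L$. The uniqueness in it is essentially the result of~\cite{BC}.

\begin{lemma}\label{lem:unique}
Let $\theta$ be a realization of an itinerary at $L>0$. Let $\tilde\theta$ be a sequence in
$(-\pi/2,\pi/2)$ such that $j_n\tilde\theta_n\ge0$, and $|\tan\tilde\theta_n|\le2/L$ when $j_n=0$.
If $\tilde\theta$ satisfies each equation \eqref{eq:flight} with error at most $\gamma$, then
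\[
    \sup_n|\theta_n-\tilde\theta_n|\le\gamma/d,\qquad d=\min\bigl\{2,\,L^2/\sqrt{L^2+4}\bigr\}.
\]
In particular an itinerary has at most one realization. Moreover, if $L_i\to L>0$ and
itineraries admissible at $L_i$ converge coordinatewise, then their limit is admissible at $L$.
\end{lemma}

\begin{proof}
By \eqref{eq:slope}, $\theta$ satisfies the conditions imposed on $\tilde\theta$. So does every
point of the segment between them, and these conditions give $D_n\ge d$. Let
$\xi=\theta-\tilde\theta$ and average $H$ along the segment. Since $0\le w_{n-1}+w_n\le1$, we get
\[
    d|\xi_n|\le\gamma+\bigl(\|\xi\|_\infty-|\xi_n|\bigr).
\]
Choose $n$ with $|\xi_n|$ arbitrarily close to $\|\xi\|_\infty$. The last assertion follows by
compactness, because \eqref{eq:slope} keeps each angle away from $\pm\pi/2$.
\end{proof}

For the rest of this section $L\ge30$. A \emph{formal solution} is a sequence in
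$(-\pi/2,\pi/2)$ which satisfies \eqref{eq:flight} but not necessarily \eqref{eq:adm}.

\begin{lemma}\label{lem:formal}
Every itinerary has a unique formal solution. Every word has a unique formal solution with
prescribed $\theta_0,\theta_N\in(-\pi/2,\pi/2)$, and it depends smoothly on
$(L,\theta_0,\theta_N)$. At every flight of a formal solution,
\begin{equation}\label{eq:formal}
    D_n>29,\qquad L|\sin\theta_n|\le2|j_n|+2,\qquad L|\theta_n|<2|j_n|+4 .
\end{equation}
\end{lemma}

\begin{proof}
Write $(L,2j_n)=\rho_n(\cos\alpha_n,\sin\alpha_n)$ with $|\alpha_n|<\pi/2$. Since $L>2$, we have
$\arcsin(2/\rho_n)<\pi/2-|\alpha_n|$. Hence on $(-\pi/2,\pi/2)$ equation \eqref{eq:flight} is
equivalent to
\[
    \theta_n=\alpha_n-\arcsin\frac{p_{n-1}+p_n}{\rho_n},
\]
and the right side lies in this interval. It defines a contraction in the supremum norm on
sequences in $[-\pi/2,\pi/2]$, with constant $2/\sqrt{L^2-4}$. Smoothness follows from the
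implicit function theorem. Finally $D_n=\rho_n\cos(\theta_n-\alpha_n)\ge\sqrt{L^2-4}$. The other
two bounds follow from \eqref{eq:flight} and from the displayed formula.
\end{proof}

\begin{defn}
Let $\eta=\arctan(2/L)$. A word is \emph{right-wide} at $L$ if it has a regular realization with
$\theta_N\ge\eta$ and one with $\theta_N\le-\eta$. It is \emph{left-wide} if the same holds for
$\theta_0$. It is a \emph{bridge} if its formal solution is regular for all
$\theta_0,\theta_N\in[-\eta,\eta]$.
\end{defn}

Note that $\eta<0.07$. By \eqref{eq:safe}, the word $(1)$ with a single visit is a bridge.
We shall prove the following three propositions.

\begin{prop}\label{prop:persist}
Let $30\le L<L'$ and let $\theta$ be a realization of a word at $L$. Then the formal solution
$\hat\theta$ at $L'$ with $L'\tan\hat\theta_n=L\tan\theta_n$ for $n=0,N$ is regular.
In particular, a word which is right-wide or left-wide at $L$ remains so at $L'$.
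\end{prop}

\begin{prop}\label{prop:glue}
If $u$ is right-wide, $m$ is a bridge and $v$ is left-wide at $L$, then the word $(u,0,m,0,v)$ is
regular at $L$.
\end{prop}

\begin{prop}\label{prop:marker}
If $30\le L<L'$, then there is a bridge at $L'$ which is not admissible at $L$.
\end{prop}

It is convenient to write \eqref{eq:adm} as a system of linear inequalities $g\le\pi$, where $g$
is one of the functions
\begin{equation}\label{eq:g}
    \pm2k\theta+\sigma(\theta+\theta'),\qquad \pm2k\theta'+\sigma(\theta+\theta') .
\end{equation}
For $k=1$ we include both signs $\sigma$. We call these functions \emph{constraints}, and say that
$g$ is \emph{active} if $g=\pi$. One coefficient of $g$ is $\pm1$, and the other is odd and at most
$2k+1$ in absolute value.

\subsection{Proof of Proposition~\ref{prop:persist}}

Let $L$ vary, keeping $L\tan\theta_0$ and $L\tan\theta_N$ fixed, and denote the derivative in $L$
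by a dot. It suffices to prove the following claim:
\begin{equation}\label{eq:claim}
    \text{if the formal solution at $L$ is a realization, then $\dot g<0$ for every active
    constraint $g$.}
\end{equation}
Indeed, the set of $L$ at which the formal solution is a realization is closed. By
\eqref{eq:claim} it contains a right neighborhood of each of its points, so it contains all larger
lengths. An active constraint at such a larger length $L'$ would be violated just to the left of
$L'$, which is impossible.

Fix $L\ge30$ as in \eqref{eq:claim}, and write
\[
    c_n=\cos\theta_n,\qquad t_n=\sin\theta_n,\qquad f_n=c_nt_n,\qquad -L\dot\theta_n=f_n+e_n .
\]
The boundary conditions give $e_0=e_N=0$. Differentiating \eqref{eq:flight} gives
$(H(f+e))_n=Lt_n$. Eliminating $j_n$ by means of \eqref{eq:flight},
\[
    D_n=\frac{L+(p_{n-1}+p_n)t_n}{c_n}\ge\frac{L-1}{c_n},
\]
because $|p_{n-1}+p_n|\,|t_n|\le2c_n|t_n|\le1$. It follows that $(He)_n=-r_n^--r_n^+$, where
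\[
    r_n^-=p_{n-1}t_n^2+w_{n-1}(f_n+f_{n-1}),\qquad r_n^+=p_nt_n^2+w_n(f_n+f_{n+1}).
\]
Therefore
\begin{equation}\label{eq:max}
    \frac{L-1}{c_n}|e_n|\le|r_n^-|+|r_n^+|+w_{n-1}|e_{n-1}|+w_n|e_{n+1}|,\qquad 0<n<N .
\end{equation}
In what follows we drop the indices: $\theta$ is either of the two angles of a visit, $\theta'$ is
the other one, and $r=pt^2+w(f+f')$.

\begin{lemma}\label{lem:r}
If \eqref{eq:adm} holds, then $c'\le3c$ and $|r|\le\min\{0.8,\,4c^2\}$.
\end{lemma}

\begin{proof}
Put $\eps=\pi/2-|\theta|$ and $\eps'=\pi/2-|\theta'|$. By \eqref{eq:facts}, $\eps'\le3\eps$, so
$c'=\sin\eps'\le3\sin\eps=3c$. Next, $f+f'=\sin(\theta+\theta')\cos(\theta-\theta')$ and
$\sin(\theta+\theta')=\sigma\sin2k\delta$, so
\begin{equation}\label{eq:r}
    r=pt^2+\sigma\,\frac{\sin\delta\,\sin2k\delta}{2k}\cos(\theta-\theta') .
\end{equation}
Since $|t|\le\sin\delta$ and $|\sin2k\delta|\le k\sin2\delta$, we obtain
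$|r|\le2\cos\delta\sin^2\delta\le\min\{0.8,2c\}$. This proves the lemma when $c\ge1/2$.

Suppose $c<1/2$. Then $\eps<\pi/6$ and $\delta>\pi/3$, so $k\le2$ by \eqref{eq:facts}.
If $k=1$, then \eqref{eq:r} and the identity
$c+c'=2\cos\frac{\theta+\theta'}2\cos\frac{\theta-\theta'}2$ give
\[
    r=p\bigl(t^2+(1-p^2)\cos(\theta-\theta')\bigr)=p\bigl(\tfrac12(c+c')^2+p^2-c^2\bigr).
\]
The last bracket lies in $[-c^2,8c^2]$, so $|r|\le8c^3\le4c^2$.

If $k=2$, then $r=p\bigl(t^2+\sin^2\delta\cos2\delta\cos(\theta-\theta')\bigr)$. We may assume
$\theta>0$. As $\delta\ge\pi/2-\eps$, we have $|\theta+\theta'|\ge\pi-4\eps>\eps$. Also
$\theta+\theta'>-\eps$. Hence $\theta+\theta'\ge\pi-4\eps$, and so $|\theta-\theta'|\le2\eps$.
Thus $-\sin^2\delta\cos2\delta\cos(\theta-\theta')$ lies in $[\cos^2\eps\cos^22\eps,1]$. Since
$t^2=\cos^2\eps$, the bracket lies in $[-c^2,4c^2]$, and $|r|\le4c^3$.
\end{proof}

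\begin{lemma}\label{lem:e}
For all $n$ we have $|e_n|\le0.06$ and $|e_n|\le0.4\,c_n^3$.
\end{lemma}

\begin{proof}
Let $E=\max|e_n|$. By \eqref{eq:max} and Lemma~\ref{lem:r}, $(L-1)E\le1.6+E$, so $E<0.06$.
Now let $E=\max|e_n|/c_n^3$, attained at an index $n$. If $E>0$, then $0<n<N$. Using
$c_{n\pm1}^3\le c_{n\pm1}^2\le9c_n^2$ in \eqref{eq:max}, we get
$(L-1)Ec_n^2\le8c_n^2+9Ec_n^2$. Hence $E\le8/(L-10)\le0.4$.
\end{proof}

The second bound controls angles near $\pm\pi/2$. For small angles we need a relative bound. It
holds at an active constraint because an almost horizontal orbit which hits a junction must also
have passed close to a junction at the other end of the same flight.

\begin{lemma}\label{lem:small}
Suppose $0<\theta_n\le\pi/4$, and $\theta_n=\delta$ for a visit adjacent to $\theta_n$. Then
$|e_n|\le\frac34f_n$.
\end{lemma}

\begin{proof}
This is clear if $n=0$ or $n=N$, and it follows from Lemma~\ref{lem:e} if $f_n\ge0.08$. So assume
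that $0<n<N$ and $f_n<0.08$, which implies $\theta_n<0.1$.

For each of the two adjacent visits, $3k\delta\ge(2k+1)\delta\ge\pi-\theta_n>3$. Therefore
\[
    w=\frac{\sin\delta}{2k}\le\frac\delta2\sin\delta\le1-\cos\delta=1-|p| .
\]
By symmetry assume $\theta_n=\delta_n$, so that $|p_n|=c_n$. Then $2j_nc_n-p_n$ is an odd multiple
of $c_n$, and \eqref{eq:flight} gives $Lt_n\ge c_n-|p_{n-1}|$. Consequently
\[
    w_{n-1}+w_n\le Lt_n+2(1-c_n)\le(L+0.2)t_n .
\]
We have $|f_n|+|f_{n\pm1}|+|e_{n\pm1}|\le0.08+0.5+0.06=0.64$. So \eqref{eq:max} yields
\[
    \frac{L-1}{c_n}|e_n|\le2t_n^2+0.64(w_{n-1}+w_n)\le\bigl(0.2+0.64(L+0.2)\bigr)t_n .
\]
For $L\ge30$ this gives $|e_n|\le0.68f_n$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:claim}]
Let $g$ be active. If $k=1$, the constraint with the opposite $\sigma$ is also satisfied, so the
sign $\sigma$ in $g$ may be taken to be the one in \eqref{eq:visit}. By symmetry we may then assume
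\[
    \theta=\delta,\qquad g=q\theta+\sigma\theta'=\pi,\qquad q=2k+\sigma .
\]
Since the angles are less than $\pi/2$, the odd number $q$ is at least $3$. Since
$|\theta'|\le\theta$, we have $(q-1)\theta\le\pi\le(q+1)\theta$. We must show that
\[
    -L\dot g=(qf+\sigma f')+(qe+\sigma e')>0 .
\]

Suppose $q=3$. Then $\theta\ge\pi/4$ and $\sigma\theta'=\pi-3\theta$. Hence
\[
    3f+\sigma f'=\tfrac12(3\sin2\theta-\sin6\theta)=16t^3c^3,
    \qquad c'=c(4t^2-1)\le3ct^2 .
\]
By Lemma~\ref{lem:e}, $|3e+\sigma e'|\le0.4c^3(3+27t^6)$. As $t^3\in[1/9,1]$, we have
$3+27t^6\le30t^3$. Thus $-L\dot g\ge4t^3c^3>0$.

Suppose $q\ge5$. Then $\theta\le\pi/4$, so $|f'|\le f$ and
\[
    qf\ge(\pi-\theta)\frac{\sin2\theta}{2\theta}\ge\frac{3\pi}4\cdot\frac2\pi=\frac32 .
\]
By Lemmas~\ref{lem:e} and~\ref{lem:small},
$-L\dot g\ge qf/4-f-0.06\ge qf/20-0.06>0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:glue}}

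Fix a word. By Lemma~\ref{lem:formal}, its constraints are smooth functions of
$(\theta_0,\theta_N)$ on the square $(-\pi/2,\pi/2)^2$.

\begin{lemma}\label{lem:transverse}
Both partial derivatives of each constraint are nowhere zero. Two constraints $g,g'$ have
everywhere independent differentials, unless they belong to the same visit and $g'=\pm g$.
\end{lemma}

\begin{proof}
Tangent vectors correspond to sequences $\xi$ with $(H\xi)_n=0$ for $0<n<N$. Such a sequence is
determined by any two consecutive terms. Suppose that $\xi\ne0$ and $dg(\xi)=0$ for a constraint
$g$ of visit $n$. Then $\xi_n$ and $\xi_{n+1}$ are nonzero and their moduli differ by a factor of
at most $2k_n+1$. Hence $w_n|\xi_n|\le\frac32|\xi_{n+1}|$. If $n+1<N$, the equation
$(H\xi)_{n+1}=0$ and $D_{n+1}>29$ give $w_{n+1}|\xi_{n+2}|\ge27|\xi_{n+1}|$. By induction,
\[
    |\xi_{i+1}|\ge54k_i|\xi_i|>0\qquad\text{for } n<i<N .
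\]
So $\xi_N\ne0$, and no constraint of a later visit vanishes on $\xi$. The same argument applies
to $\xi_0$ and to earlier visits. Finally, if another constraint of visit $n$ vanishes on $\xi$,
then it is proportional to $g$ and hence equals $\pm g$.
\end{proof}

\begin{lemma}\label{lem:connected}
The set $\Omega$ of pairs $(\theta_0,\theta_N)$ for which the formal solution is regular is open
and connected.
\end{lemma}

\begin{proof}
Openness is clear. By Lemma~\ref{lem:transverse}, each constraint is strictly monotone in each
variable. If $g$ increases with $\theta_N$, then $\{g<\pi\}=\{\theta_N<\beta^+(\theta_0)\}$ for a
continuous monotone function $\beta^+$ with values in $[-\pi/2,\pi/2]$. If $g'$ decreases with
$\theta_N$, then likewise $\{g'<\pi\}=\{\theta_N>\beta^-(\theta_0)\}$. So the fibers of $\Omega$
over $\theta_0$ are intervals. It remains to show that the projection of $\Omega$ is an interval.

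This projection is defined by the conditions $\beta^+>-\pi/2$, $\beta^-<\pi/2$ and
$\beta^-<\beta^+$, over all pairs $g,g'$ as above. For a given pair, the first two conditions
define an interval $I$. At a zero of $\beta^+-\beta^-$ in $I$ we have $g=g'=\pi$, so $g'\ne\pm g$.
By Lemma~\ref{lem:transverse}, the derivative of $\beta^+-\beta^-$ at such a zero is nonzero, with
a sign that does not depend on the zero. So there is at most one zero in $I$, and
$\{\beta^-<\beta^+\}$ is an interval.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:glue}]
By Lemma~\ref{lem:connected}, there is a path of regular realizations of $u$, parametrized by
$x\in[0,1]$, whose last angle $\phi(x)$ stays in $[-\eta,\eta]$ and goes from $-\eta$ to $\eta$.
There is a similar path for $v$, with first angle $\psi(y)$. Realize $m$ with end angles $\phi(x)$
and $\psi(y)$. Only the equations \eqref{eq:flight} for the two new flights remain. Since $j=0$ for
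both, they have the form
\[
    L\sin\phi(x)+p+p'=0,\qquad L\sin\psi(y)+p''+p'''=0,
\]
with all terms continuous in $(x,y)$. By regularity $|p|,|p'|<\cos\phi(x)$, and
$L\sin\eta=2\cos\eta$. So the first left side is negative for $x=0$ and positive for $x=1$. The
same holds for the second with respect to $y$. The Poincar\'e--Miranda theorem gives a common zero.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:marker}}

Fix $L''\in(L,L')$, take $k$ large and put $K=\lfloor4L''k^2/\pi\rfloor$. Let $m$ be the word in
which all $j_n=0$, the signs of the visits alternate, and their sizes $|a_n|$ are
\[
    2,3,\dots,k,K,k,\dots,3,2 .
\]
Consider a formal solution at $\ell\in\{L,L'\}$, with end angles less than $0.07$ in absolute
value. By \eqref{eq:formal}, all its angles are less than $0.07$ in absolute value. So a visit of
size $i$ has $\delta<2/i$. For a flight between visits of sizes $i<i'$, equation
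\eqref{eq:flight} gives
\begin{equation}\label{eq:whisper}
    \ell\,|\sin\theta|=|\cos\delta-\cos\delta'|\le2/i^2,
\end{equation}
and thus $|\theta|\le0.07/i^2$. The angles of a visit of size $i\le k$ are therefore at most
$0.07/(i-1)^2<\pi/(2i+2)$. By \eqref{eq:safe}, all constraints are strict except perhaps at the
middle visit.

As $k\to\infty$, the angles of the three middle visits are $O(k^{-2})$. So the visits of size $k$
have $\delta\sim\pi/(2k)$, and the middle visit has $\delta\sim\pi/(2K)\sim\pi^2/(8L''k^2)$. By
\eqref{eq:whisper}, both angles of the middle visit satisfy $|\theta|\sim\pi^2/(8\ell k^2)$. These
asymptotics involve only interior angles, so they hold uniformly for all end angles. For large $k$,
condition \eqref{eq:adm} at the middle visit holds strictly if $\ell=L'$ and fails if $\ell=L$.
\qed

\section{Symbolic model}
\label{sec:symbolic}

We use the five-letter alphabet of~\cite{HC}. Spell a flight $j$ as $|j|$ copies of the letter
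$\mathsf f^{\pm}$ with the sign of $j$. Spell a visit $a$ as the letter $\mathsf o$ followed by
$|a|-1$ copies of the letter $\mathsf c^{\pm}$ with the sign of $a$. There is one letter for each
collision. The closure of the set of spellings of all itineraries, with any choice of origin, is an
irreducible subshift of finite type $\Sigma$.

Give each letter the weight $z\in(0,1)$. The total weight of the flights is
$A(z)=(1+z)/(1-z)$, and that of the visits is $zA(z)$. The first returns to $\mathsf o$ thus have
total weight
\[
    G(z)=zA(z)^2 .
\]
The equation for $\tau$ says that $A(\tau^{-2})=\tau$. So $G(z_*)=1$ for
$z_*=\tau^{-2}=0.2955\ldots$, and $\htop(\Sigma)=2\log\tau$.

Let $X_L\subset\Sigma$ be the closure of the set of spellings of itineraries admissible at $L$. An
ergodic measure on $\Sigma$ is either carried by a fixed point, or carried by sequences with
infinitely many letters $\mathsf o$ in both directions. By Lemma~\ref{lem:unique}, a sequence of
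the second kind in $X_L$ spells an admissible itinerary.

\begin{lemma}\label{lem:upper}
For all $L>0$, we have $h(L)\le\htop(X_L)<2\log\tau$. The function $L\mapsto\htop(X_L)$ is upper
semicontinuous.
\end{lemma}

\begin{proof}
Vertical orbits carry no entropy. Consider the unfolded billiard modulo vertical translations and
the left-right mirror, counting crossings of the flat sides as collisions. This system and the
stadium have a common finite-to-one factor, namely the quotient of the stadium by its symmetries.
So their invariant measures have the same entropies. By Lemma~\ref{lem:unique}, spelling embeds the
nonvertical part of the unfolded system in $X_L$. This gives the first inequality.

By \eqref{eq:facts} and \eqref{eq:slope}, a flight followed by a visit with $k\ge3$ has
$2|j|\le L+2$. So $X_L$ is a proper subshift of the irreducible subshift of finite type $\Sigma$,
and has smaller entropy.

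Let $L_i\to L$, and let measures of maximal entropy of $X_{L_i}$ converge to $\nu$. By the last
assertion of Lemma~\ref{lem:unique}, almost every ergodic component of $\nu$ is carried by a fixed
point or by $X_L$. Since entropy is upper semicontinuous on the invariant measures of $\Sigma$,
we get $\limsup\htop(X_{L_i})\le h_\nu\le\htop(X_L)$.
\end{proof}

From now on $L\ge30$. Let
\[
    Z_N^L(z)=\sum z^{|u|},\qquad W_N^L(z)=\sum_{u\text{ right-wide}}z^{|u|},
\]
where both sums are over the words with $N$ visits which are regular at $L$. By reversal, the
left-wide words also have total weight $W_N^L$. Since $Z^L_{N+M}\le AZ^L_NZ^L_M$, the limit
\begin{equation}\label{eq:Lambda}
    \Lambda_L(z)=\lim_{N\to\infty}Z_N^L(z)^{1/N}=\inf_N\bigl(A(z)Z_N^L(z)\bigr)^{1/N}\le G(z)
\end{equation}
exists. By \eqref{eq:formal} and \eqref{eq:safe}, every word with all $|j_n|\le3$ and $|a_n|\le4$
is regular: take end angles $0$ and note that $8/30<\sin(\pi/10)$. Hence
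\[
    \Lambda_L(z)\ge z(1+2z+2z^2+2z^3)^2,
\]
and the right side exceeds $1$ at $z=0.3$. The function $\log\Lambda_L$ is finite and convex in
$\log z$, and $\Lambda_L(z)/z$ is nondecreasing. So there is a unique $z_L$ with
$\Lambda_L(z_L)=1$, and
\[
    z_*\le z_L<0.3 .
\]

\begin{prop}\label{prop:entropy}
For $L\ge30$, we have $h(L)=\htop(X_L)=-\log z_L$.
\end{prop}

\begin{proof}
An orbit segment realizing a regular word extends to a whole orbit. So the spelling of the word
occurs in $X_L$, and distinct words have distinct spellings. Since $\sum_NZ_N^L(z)$ diverges for
$z>z_L$, we get $\htop(X_L)\ge-\log z_L>\log3$.

Let $\nu$ be an ergodic measure of maximal entropy of $X_L$. Almost every sequence spells an
admissible itinerary, and we claim that this itinerary is regular. Otherwise almost every
realization has active constraints arbitrarily far in the past and in the future. By
Lemma~\ref{lem:transverse}, a given word has only countably many realizations with active
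constraints at two different visits. So some value of $(a_0,\theta_0,\theta_1)$ is taken on a set
$Y$ of positive measure, consisting of sequences in which visit $0$ starts at the origin.

Given $(a_{n-1},\theta_{n-1},\theta_n)$, there are at most two choices of $j_n$ by
\eqref{eq:slope}. Each determines $p_n$ and hence $\delta_n$. Then
$|\pi-\sigma_n\theta_n-2k_n\delta_n|\le\delta_n$ leaves at most two choices of $a_n$, and each of
them determines $\theta_{n+1}$. Only the pair $(j,a)=(0,1)$ has length one. So at $z=1/3$ these
four choices have total weight at most $1/3+3/9<1$. It follows that $Y$ is covered by $O(3^n)$
cylinders of length $n$. By the Shannon--McMillan--Breiman theorem $h_\nu\le\log3$, a
contradiction.

Thus $\nu$ is carried by the spellings of orbits which avoid the junctions. It therefore comes
from an invariant measure of the billiard, and $h(L)=\htop(X_L)$. A block of length $n$ in the
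spelling of a regular itinerary consists of a regular word of length at most $n$, possibly empty,
and two ends with $O(n^2)$ possibilities each. For $z<z_L$ there are $O(n^4z^{-n})$ such blocks,
because $\sum_NZ_N^L(z)<\infty$. Hence $h_\nu\le-\log z_L$.
\end{proof}

\begin{rmk}\label{rmk:CT}
The entropy in~\cite{CT} is that of a six-letter subshift, which also records the sense of rotation
at visits with one collision. By Lemma~\ref{lem:unique}, the itinerary determines this sense unless
$p=0$. An orbit with two such perpendicular collisions is periodic, and the codes of a periodic
orbit carry entropy at most $\log2$. So the entropy in~\cite{CT} is at most
$\max\{\log2,\htop(X_L)\}$, and it equals $h(L)$ for $L\ge30$. Theorems~\ref{thm:mono}
and~\ref{thm:limit} therefore hold for that definition too.
\end{rmk}

The next proposition gives exact exponential growth, with constants independent of $L$.

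\begin{prop}\label{prop:count}
For all $L\ge30$ and $N\ge1$,
\[
    \frac12\le Z_N^L(z_L)\le20,\qquad \sum_{i=1}^NW_i^L(z_L)\ge\frac N5-15 .
\]
\end{prop}

\begin{proof}
We omit $L$ and write $z=z_L$. The lower bound on $Z_N$ follows from \eqref{eq:Lambda}, since
$A(z)<2$. Also $Z_1\le zA(z)<1$.

The total weight of the pairs $(j,a)$ which may follow a word is at most $G(0.3)<1.04$. Suppose the
word is not right-wide, say $\theta_N<\eta$ for all its regular realizations. By \eqref{eq:slope},
a regular extension then has $j\le1$. The total weight of such pairs is
\[
    zA(z)\Bigl(\frac1{1-z}+z\Bigr)<0.97 ,
\]
as one checks at $z=0.3$. The case $\theta_N>-\eta$ is symmetric. Therefore
\begin{equation}\label{eq:step}
    Z_{i+1}\le0.97Z_i+0.07W_i .
\end{equation}
Summing over $i\le N$ gives
$0.07\sum_{i\le N}W_i\ge0.03\sum_{i\le N}Z_i-Z_1\ge0.015N-1$, which proves the last assertion.

Proposition~\ref{prop:glue} with the bridge $(1)$ gives $Z_{2i+1}\ge zW_i^2$. If $Z_{i+1}\ge Z_i$,
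then $W_i\ge\frac37Z_{i+1}$ by \eqref{eq:step}. Since $z>0.29$, in this case
\[
    Z_{2i+1}\ge Z_{i+1}^2/20 .
\]
Let $M_N=\max_{i\le N}Z_i$ and suppose that $M_N>20$. Applying the last inequality at an index
where the maximum is attained, we get $M_{2N}\ge M_N^2/20$. By iteration,
$M_{2^nN}\ge20(M_N/20)^{2^n}$ for all $n$. This contradicts $\Lambda_L(z)=1$.
\end{proof}

\section{Proof of Theorems~\ref{thm:mono} and~\ref{thm:limit}}
\label{sec:final}

\subsection{Monotonicity and continuity}

Let $30\le L<L'$. If an itinerary is admissible at $L$, then each of its words is admissible at
$L'$ by Proposition~\ref{prop:persist}. By \eqref{eq:slope} and compactness, the itinerary is
admissible at $L'$. So $X_L\subset X_{L'}$ and $h(L)\le h(L')$.

Suppose that $h(L)=h(L')$, and let $z=z_L=z_{L'}$. Let $m$ be the word from
Proposition~\ref{prop:marker}, and let $M$ be its number of visits. Take any $u$ which is
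right-wide at $L$ and any $v$ which is left-wide at $L$, each with at most $N$ visits. By
Propositions~\ref{prop:persist} and~\ref{prop:glue}, the word $(u,0,m,0,v)$ is regular at $L'$.

A given word arises in this way at most $2M$ times. Indeed, $u$ and $v$ are admissible at $L$ and
so do not contain $m$. Hence in two such decompositions the two copies of $m$ must overlap.
Applying Proposition~\ref{prop:count} at $L$ and at $L'$, we obtain for large $N$
\[
    z^{|m|}\Bigl(\frac N5-15\Bigr)^2\le2M\sum_{i\le2N+M}Z_i^{L'}(z)\le40M(2N+M).
\]
This fails as $N\to\infty$. Thus $h(L)<h(L')$.

Upper semicontinuity of $h$ follows from Lemma~\ref{lem:upper} and
Proposition~\ref{prop:entropy}. For lower semicontinuity, let $L_i\to L$ in $[30,\infty)$, and pass
to a subsequence along which $z_{L_i}\to z$. By Lemma~\ref{lem:formal}, a word which is regular at
$L$ is regular at $L_i$ for all large $i$. Fatou's lemma and Proposition~\ref{prop:count} give
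\[
    Z_N^L(z)\le\liminf_{i\to\infty}Z_N^{L_i}(z_{L_i})\le20\qquad\text{for all }N .
\]
Hence $\Lambda_L(z)\le1$ and $z\le z_L$, that is, $\lim h(L_i)\ge h(L)$. This completes the proof
of Theorem~\ref{thm:mono}.

\subsection{Rate of convergence}

The first assertion of Theorem~\ref{thm:limit} is contained in Lemma~\ref{lem:upper}. Set
\[
    R=\pi L/4,\qquad \Delta=R^{1/4}z_*^{2\sqrt R}=R^{1/4}\tau^{-2\sqrt{\pi L}} .
\]
By Proposition~\ref{prop:entropy}, it remains to show that $z_L-z_*$ is bounded above and below by
constant multiples of $\Delta$.

We begin with the lower bound. For $0<x<\pi/2$ we have $\tan x\le x/(1-2x/\pi)$. If a flight $j$ is
followed by a visit of size $k\ge3$ in an admissible word, then \eqref{eq:facts} and
\eqref{eq:slope} give
\[
    2|j|-2\le L\tan\frac\pi{2k-2}\le\frac{\pi L}{2(k-2)},
    \qquad\text{that is,}\qquad (|j|-1)(k-2)\le R .
\]
Let $S=\lceil\sqrt R\,\rceil$. For each integer $0\le i\le R^{1/4}$, the pair
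$(j,a)=(S+2-i,\,S+2+i)$ violates this inequality, because $(S+1-i)(S+i)>S^2$. Each of these pairs
has length $2S+4\le2\sqrt R+6$. So their total weight at $z_L$ is at least $z_*^6\Delta$, and
\[
    1=\Lambda_L(z_L)\le G(z_L)-z_*^6\Delta .
\]
Since $G(z_*)=1$ and $G$ is Lipschitz on $[z_*,0.3]$, the lower bound follows.

For the upper bound we may assume that $L$ is large. Call a flight $j$ and an adjacent visit of
size $k$ a \emph{safe pair} if $(|j|+2)(k+1)\le R$. By \eqref{eq:formal}, the flight then has
$|\theta|<\pi/(2k+2)$. By \eqref{eq:safe}, a word all of whose adjacent pairs are safe is regular.

Let $z\in[z_*,0.3]$. Choose the symbols of a word with $N$ visits independently, with probabilities
proportional to their weights. A given pair is unsafe with probability
\[
    \epsilon(z)\le C_1\sum_{b,b'\ge1,\ bb'>R}z^{b+b'}\le C_2R^{1/4}z^{2\sqrt R},
\]
where $C_1,C_2$ are absolute constants. To see the last inequality, assume $b\le b'$. The terms
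with $b>\sqrt R$ contribute $O(z^{2\sqrt R})$. For $b\le\sqrt R$, sum first over $b'$ and use
\[
    b+R/b\ge2\sqrt R+(\sqrt R-b)^2/\sqrt R .
\]
The event that a pair is safe is decreasing in the independent variables $|j_n|$ and $|a_n|$. By
Harris's inequality~\cite{Ha}, decreasing events in a product space are positively correlated. So
all $2N-2$ pairs are safe with probability at least $(1-\epsilon(z))^{2N-2}$, and
\[
    \Lambda_L(z)\ge G(z)\bigl(1-\epsilon(z)\bigr)^2 .
\]
Take $z=z_*+5C_2\Delta$. For large $L$ we have $z^{2\sqrt R}\le2z_*^{2\sqrt R}$, and so
$\epsilon(z)\le2C_2\Delta$. Since $G'\ge1$, we get
$\Lambda_L(z)\ge(1+5C_2\Delta)(1-2C_2\Delta)^2>1$ for large $L$. Hence $z_L\le z_*+5C_2\Delta$,
and Theorem~\ref{thm:limit} follows.

\appendix

\section{A periodic orbit destroyed by lengthening}

Here we prove Theorem~\ref{thm:short}. Consider the block of nine flights and visits given by the
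first two rows of the table
\[
\begin{array}{c|rrrrrrrrr}
    j_n & 7&-5&1&1&0&1&1&-5&7\\
    a_n & 1&1&-2&1&1&-2&1&1&1\\ \hline
    s_n & +&-&+&+&-&+&+&-&+\\
    i_n & 1&2&3&4&5&4&3&2&1
\end{array}
\]
Follow it by the same block with the signs of all $j_n$, all $s_n$ and the two symbols $-2$
reversed, and repeat periodically. This itinerary is regular for large $L$ by
Lemma~\ref{lem:formal} and \eqref{eq:safe}.

Look for angles of the form $\theta_n=s_n(\pi/2-\eps_{i_n})$. Put
\[
    S_1=\sin\frac{\eps_2-\eps_1}2,\quad S_2=\sin\frac{\eps_3-\eps_2}2,\quad
    S_3=\sin\frac{\eps_3+\eps_4}4,\quad S_4=\sin\frac{\eps_5-\eps_4}2 .
\]
Up to sign, the equations \eqref{eq:flight} become
\begin{equation}\label{eq:five}
\begin{aligned}
    L\cos\eps_1-14\sin\eps_1+S_1&=0, &\qquad L\cos\eps_4-2\sin\eps_4-S_3+S_4&=0,\\
    L\cos\eps_2-10\sin\eps_2-S_1+S_2&=0, & L\cos\eps_5-2S_4&=0,\\
    L\cos\eps_3-2\sin\eps_3-S_2-S_3&=0. &&
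\end{aligned}
\end{equation}
For small positive $\eps_i$, condition \eqref{eq:adm} holds strictly at each visit exactly when the
two numbers $\eps_i$ involved differ by a factor less than $3$.

Substitute $\eps_i=Lv_i$ and divide \eqref{eq:five} by $L$. The resulting system is smooth at
$L=0$, where it is linear with the unique solution
\[
    v=\frac1{30952}\,(2251,\ 3375,\ 10095,\ 19513,\ 50465).
\]
All the ratios $v_{i+1}/v_i$ lie in $(1,3)$. By the implicit function theorem, the itinerary is
regular for all sufficiently small $L>0$.

Now let $L=1/2$ and
\[
    \tilde\eps=(0.036348,\ 0.054516,\ 0.163998,\ 0.285139,\ 0.677285).
\]
Direct evaluation shows that the left sides of \eqref{eq:five}, in the order of
$\eps_1,\dots,\eps_5$, are within $10^{-7}$ of
\[
    10^{-6}\,(-6.3,\ -3.0,\ 1.4,\ 0.2,\ 0.3).
\]
The corresponding angles $\tilde\theta_n$ satisfy the hypotheses of Lemma~\ref{lem:unique}, with
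$\gamma=10^{-5}$ and $d>0.12$. So a realization $\theta$ at $L=1/2$ would satisfy
$|\theta_n-\tilde\theta_n|<10^{-4}$ for all $n$. At the visit between the second and third flights
of the block,
\[
    3|\theta_2|-|\theta_3|>\pi+\tilde\eps_3-3\tilde\eps_2-4\cdot10^{-4}=\pi+5\cdot10^{-5}.
\]
This contradicts \eqref{eq:facts}, so the itinerary is not admissible at $L=1/2$. \qed

\end{document}
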